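\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[On theta quotients and the secrecy gain]{On theta quotients and the secrecy gain: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ernvall-Hyt\"onen and Vesalainen on the monotonicity of quotients of $\vartheta_3$, which is the source of their results on the $\ell$-modular secrecy function conjecture for diagonal lattices. The proof uses only the defining series and the modularity relation of $\vartheta_3$. A Wronskian identity and one geometric series take the place of the numerical verification in the original argument. We also deduce the counterexamples for all $\ell>1$ and the polynomial criteria for the modified conjecture.
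\end{abstract}

\maketitle

\section{Introduction}

Belfiore and Oggier \cite{BO} proposed to judge a lattice code for the Gaussian wiretap channel by comparing its theta series
\[\Theta_\Lambda(y)=\sum_{v\in\Lambda}e^{-\pi\|v\|^2y},\qquad y\in\mathbb R_+=\left]0,\infty\right[,\]
with that of a cubic lattice. Let $\Lambda\subset\mathbb R^n$ be $\ell$-modular, that is, integral and isometric to $\sqrt\ell\,\Lambda^\ast$, and write $D^\ell=\mathbb Z\oplus\sqrt\ell\,\mathbb Z$. The secrecy function and the modified secrecy function of $\Lambda$ are
\[\Xi_\Lambda=\frac{\Theta_{(\ell^{1/4}\mathbb Z)^n}}{\Theta_\Lambda}
\qquad\text{and}\qquad
\widetilde\Xi_\Lambda=\frac{\Theta_{D^\ell}^{n/2}}{\Theta_\Lambda}.\]
Extending a conjecture of Belfiore and Sol\'e \cite{BS} on unimodular lattices, Oggier, Sol\'e and Belfiore \cite{OSB} predicted that $\Xi_\Lambda$ is largest at $1/\sqrt\ell$. Ernvall-Hyt\"onen and Sethuraman \cite{ES} disproved this for $\ell=4$ and made the same prediction for $\widetilde\Xi_\Lambda$ instead. Ernvall-Hyt\"onen and Vesalainen \cite{EV} then settled both questions for diagonal lattices and every $\ell>1$, and reduced the second one to a polynomial inequality for several other classes of lattices.

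The central result of \cite{EV} is its Theorem 3, restated as Theorem \ref{main} below. It concerns quotients of the function $\vartheta_3=\Theta_{\mathbb Z}$, and its difficulty lies in showing that the second derivative of $\log\vartheta_3(e^x)$ decreases for $x\geqslant0$. In \cite{EV} this is done by bounding $\vartheta_3$ and four of its derivatives from both sides, checking the sign of the fourth derivative of $\log\vartheta_3(e^x)$ numerically on $500$ short intervals, and estimating the third derivative separately on the remaining half-line. According to \cite{EV}, the same property is also Proposition 5.14 of Faulhuber's dissertation \cite{F1}; see also \cite{F2}. We have not examined that proof, and our comparisons refer to \cite{EV}. The positivity of the second derivative is due to Faulhuber and Steinerberger \cite{FS}.

We will show that no derivative of the logarithm has to be estimated. If $u(x)=e^{x/4}\,\vartheta_3(e^x)$ and $R=u''-u/16$, then
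\[\bigl(u^2\,(\log u)''\bigr)'=u\,R'-u'R,\]
and this reduces the problem to the signs of $R$ and $R'$, which are linear in $\vartheta_3$. The function $R$ is an old one. Up to scaling, it is the kernel in Riemann's Fourier integral for the $\xi$-function (see \cite{Polya}), and its monotonicity was proved by Wintner \cite{Wintner} and by Spira \cite{Spira}. Coffey and Csordas \cite{CC} treat its log-concavity, and Planat and Sol\'e \cite{PS} use logarithmic derivatives of $\vartheta_3$ to study it, which is the direction opposite to ours. Our contribution is the reduction to $R$. We do not assume any of these results, since the properties of $R$ that we need can be proved in a few lines.

Section \ref{s-differences} contains an elementary lemma on symmetric differences. In Section \ref{s-conjecture} we state the main theorem and derive it from the lemmas on $\vartheta_3$ in Section \ref{s-theta}; these three sections make up the whole proof. Sections \ref{s-counter} and \ref{s-poly} recover the applications to lattices, and Section \ref{s-eta} supplies a lemma on $\eta$ for Section \ref{s-poly}. In those three sections we follow the ideas of \cite{EV} in a shortened form.

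\section{A lemma on symmetric differences}\label{s-differences}

The next observation replaces the convolutions with trapezoid functions used in \cite{EV}.

\begin{lemma}\label{differences}
Suppose that $f\in C^2(\mathbb R)$, and that $f''$ is even and strictly decreasing in $\left[0,\infty\right[$. If $0\leqslant k<h$, then
\[G(x)=f(x+h)+f(x-h)-f(x+k)-f(x-k)\]
is also even and strictly decreasing in $\left[0,\infty\right[$.
\end{lemma}

\begin{proof}
We have
\[G'(x)=\int\limits_k^h\bigl(f''(x+s)-f''(x-s)\bigr)\,\mathrm ds.\]
This is odd in $x$, so $G$ is even. For $x,s>0$ we have $|x-s|<x+s$, so the integrand is negative.
\end{proof}

\section{The quotients of Hernandez and Sethuraman}\label{s-conjecture}

All that we use about $\vartheta_3$ is its series and its classical modularity relation,
\begin{equation}\label{theta}
\vartheta_3(y)=1+2\sum_{n=1}^\infty e^{-\pi n^2y},
\qquad
\vartheta_3\!\left(\frac1y\right)=\sqrt y\,\vartheta_3(y),
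\qquad y\in\mathbb R_+.
\end{equation}

\begin{theorem}[Ernvall-Hyt\"onen and Vesalainen]\label{main}
For real numbers $1\leqslant\kappa<\lambda$, the quotient
\[g(y)=\frac{\vartheta_3(\lambda y)\,\vartheta_3(y/\lambda)}{\vartheta_3(\kappa y)\,\vartheta_3(y/\kappa)}\]
increases strictly in $\left]0,1\right]$ and decreases strictly in $\left[1,\infty\right[$. In particular, it has a strict global maximum at $y=1$.
\end{theorem}

\begin{proof}
By Lemma \ref{theta-lemma} below, $f(x)=\log\vartheta_3(e^x)$ satisfies the hypotheses of Lemma \ref{differences}. With $h=\log\lambda$ and $k=\log\kappa$ we have $G(x)=\log g(e^x)$, and the claim follows.
\end{proof}

Hernandez and Sethuraman had conjectured (see \cite[Conjecture 2]{EV}) that, for $a,b\in\mathbb R_+$, the function
\[\frac{\vartheta_3(y)\,\vartheta_3(aby)}{\vartheta_3(ay)\,\vartheta_3(by)}\]
is maximal exactly at $y=1/\sqrt{ab}$. At $y=e^x/\sqrt{ab}$ its logarithm is the expression $G(x)$ with $2h=\left|\log a+\log b\right|$ and $2k=\left|\log a-\log b\right|$. Since $h^2-k^2=\log a\,\log b$, the point $1/\sqrt{ab}$ is the unique maximum when this product is positive and the unique minimum when it is negative. When the product vanishes, the function is constant.

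\section{Counterexamples}\label{s-counter}

The following statement combines Theorems 6 and 7 of \cite{EV}.

\begin{theorem}\label{diagonal}
Let $\ell\geqslant2$ and $1\leqslant a_1\leqslant\ldots\leqslant a_n\leqslant\ell$ be integers with $a_j\,a_{n+1-j}=\ell$ for all $j$, and let $L$ be the $\ell$-modular lattice $\bigoplus_{j=1}^n\sqrt{a_j}\,\mathbb Z$.
\begin{enumerate}
\item[(i)] If $a_1<\sqrt\ell$, then $\Xi_L$ decreases strictly in $\bigl]0,1/\sqrt\ell\,\bigr]$ and increases strictly in $\bigl[1/\sqrt\ell,\infty\bigr[$, so that $1/\sqrt\ell$ is its unique global minimum.
\item[(ii)] If $1<a_j<\ell$ for some $j$, then $\widetilde\Xi_L$ increases strictly in $\bigl]0,1/\sqrt\ell\,\bigr]$ and decreases strictly in $\bigl[1/\sqrt\ell,\infty\bigr[$, so that $1/\sqrt\ell$ is its unique global maximum.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Q_\kappa(y)=\vartheta_3(\kappa y)\,\vartheta_3(y/\kappa)$ and $\kappa_j=\max\{a_j/\sqrt\ell,\sqrt\ell/a_j\}\in[1,\sqrt\ell\,]$. Pairing the indices $j$ and $n+1-j$ gives
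\[\Xi_L^{-2}\!\left(\frac y{\sqrt\ell}\right)=\prod_{j=1}^n\frac{Q_{\kappa_j}(y)}{Q_1(y)},
\qquad
\widetilde\Xi_L^{2}\!\left(\frac y{\sqrt\ell}\right)=\prod_{j=1}^n\frac{Q_{\sqrt\ell}(y)}{Q_{\kappa_j}(y)}.\]
Each factor is either identically $1$ or a quotient as in Theorem \ref{main}. The second kind does occur, since $\kappa_1>1$ in case (i) and some $\kappa_j<\sqrt\ell$ in case (ii).
\end{proof}

\begin{example}
For every $\ell\geqslant2$, both $D^\ell$ and $C^\ell=\bigoplus_{d\mid\ell}\sqrt d\,\mathbb Z$ violate the original conjecture by (i). Part (ii) applies to $C^\ell$ when $\ell$ is composite. When $\ell$ is prime, we have $C^\ell=D^\ell$ and $\widetilde\Xi_{C^\ell}=1$.
\end{example}

\section{Polynomization}\label{s-poly}

Here the role of $\vartheta_3$ is played by Dedekind's function, for which
\begin{equation}\label{eta}
\eta(y)=e^{-\pi y/12}\prod_{n=1}^\infty\left(1-e^{-2\pi ny}\right),
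\qquad
\eta\!\left(\frac1y\right)=\sqrt y\,\eta(y),
\qquad y\in\mathbb R_+.
\end{equation}
For $m\in\mathbb Z_+$ we abbreviate $\eta^{(m)}(y)=\prod_{d\mid m}\eta(dy)$. Lemma \ref{differences} also yields Theorem 11 of \cite{EV}.

\begin{theorem}\label{eta-quotients}
Let $m\in\mathbb Z_+$, let $1\leqslant\kappa<\lambda$, and put $E(y)=\eta^{(m)}(y/\sqrt m)$. The real-analytic function
\[g(y)=\frac{E(\lambda y)\,E(y/\lambda)}{E(\kappa y)\,E(y/\kappa)}\]
satisfies $g(1/y)=g(y)$ and decreases strictly to $0$ in $\left[1,\infty\right[$. Hence its image is $\left]0,g(1)\right]$, and the value $g(1)$ is taken only at $y=1$.
\end{theorem}

\begin{proof}
With $\varphi(x)=\log\eta(e^x)$, let
\[f(x)=\log E(e^x)=\sum_{d\mid m}\varphi\!\left(x+\log\frac d{\sqrt m}\right).\]
By Lemma \ref{eta-lemma} below, $\varphi''$ is even and strictly concave. The shifts change sign under $d\mapsto m/d$, so $f''$ is even and strictly concave too, and therefore strictly decreasing in $\left[0,\infty\right[$. Lemma \ref{differences} now gives the symmetry and the monotonicity of $g$. Finally, as $y\longrightarrow\infty$ we have $E(y)\sim e^{-cy}$ for some $c>0$, and $\lambda+1/\lambda>\kappa+1/\kappa$ shows that $g(y)\longrightarrow0$.
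\end{proof}

Let $\alpha_\ell=24/\prod_{p\mid\ell}(p+1)$, the product being over primes, and set
\[g_\ell(y)=\left(\frac{\eta^{(\ell)}(y/2)\,\eta^{(\ell)}(2y)}{\eta^{(\ell)}(y)^2}\right)^{\alpha_\ell}
\quad\text{or}\quad
g_\ell(y)=\left(\frac{\eta^{(\ell/2)}(y/2)\,\eta^{(\ell/2)}(4y)}{\eta^{(\ell/2)}(y)\,\eta^{(\ell/2)}(2y)}\right)^{\alpha_\ell}\]
according as $\ell$ is odd or even. For $\ell\in\{2,3,5,6,7,11,14,15,23\}$, Rains and Sloane \cite[Corollary 3]{RS} showed that every strongly $\ell$-modular lattice $\Lambda$ rationally equivalent to $(C^\ell)^k$ satisfies
\begin{equation}\label{representation}
\Theta_\Lambda=\Theta_{C^\ell}^k\,P(g_\ell)
\end{equation}
for some real polynomial $P$. (For prime $\ell$, every $\ell$-modular lattice is strongly $\ell$-modular.) We use \eqref{representation} only as a hypothesis, and the next result contains Theorems 9 and 10 of \cite{EV}.

\begin{theorem}\label{criteria}
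Let $\ell\geqslant2$ and $k\geqslant1$ be integers, and let $\Lambda$ be an $\ell$-modular lattice of dimension $k\dim C^\ell$ satisfying \eqref{representation}. Write $\gamma=g_\ell(1/\sqrt\ell)$.
\begin{enumerate}
\item[(i)] For prime $\ell$, the point $1/\sqrt\ell$ is the unique global maximum of $\widetilde\Xi_\Lambda$ if and only if $P(z)>P(\gamma)$ for all $z\in\left]0,\gamma\right[$.
\item[(ii)] For composite $\ell$, it is the unique global maximum whenever $P(z)\geqslant P(\gamma)$ for all $z\in\left]0,\gamma\right]$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $g_\ell(y)=g(\sqrt\ell\,y)^{\alpha_\ell}$, where $g$ is the function of Theorem \ref{eta-quotients} with $(m,\kappa,\lambda)=(\ell,1,2)$ for odd $\ell$ and $(m,\kappa,\lambda)=(\ell/2,\sqrt2,2\sqrt2)$ for even $\ell$. Thus $g_\ell$ has image $\left]0,\gamma\right]$ and equals $\gamma$ only at $1/\sqrt\ell$. By \eqref{representation}, the polynomial $P$ is positive on this image, and
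\[\widetilde\Xi_\Lambda=\frac{\widetilde\Xi_{C^\ell}^{\,k}}{P(g_\ell)}.\]
For prime $\ell$ the numerator is $1$, which gives (i). For composite $\ell$ the numerator has its unique maximum at $1/\sqrt\ell$ by Theorem \ref{diagonal}, which gives (ii).
\end{proof}

\section{Two lemmas on $\vartheta_3$}\label{s-theta}

We now complete the proof of Theorem \ref{main}. For $x\in\mathbb R$, let
\[u(x)=e^{x/4}\,\vartheta_3(e^x)\qquad\text{and}\qquad R(x)=u''(x)-\frac{u(x)}{16}.\]
By \eqref{theta}, the function $u$ is positive and even. Hence $R$ is even too, and $u'(0)=R'(0)=0$. The series below may be differentiated termwise, since they and their derived series converge locally uniformly.

\begin{lemma}\label{theta-lemma}
If $f(x)=\log\vartheta_3(e^x)$, then $f''$ is even, positive, and strictly decreasing in $\left[0,\infty\right[$.
\end{lemma}

\begin{proof}
Since $f(x)=\log u(x)-x/4$, the function $f''$ is even, and
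\[f''=\frac W{u^2},\qquad\text{where}\quad W=u\,u''-(u')^2.\]
Lemma \ref{kernel-lemma} below says that $R>0$ and $R'<0$ in $\mathbb R_+$. There we therefore have $u''=R+u/16>0$, so that $u'>0$, and consequently
\[W'=u\,u'''-u'u''=u\,R'-u'R<0.\]
With $v(x)=\vartheta_3(e^x)$ we may also write $W=e^{x/2}\left(v\,v''-(v')^2\right)$. As $x\longrightarrow\infty$, the function $v$ tends to $1$, while $v'$ and $v''$ are $O(e^{2x-\pi e^x})$, so $W\longrightarrow0$. Thus, in $\left[0,\infty\right[$, the numerator $W$ is positive and strictly decreasing, while the denominator $u^2$ is positive and increasing. This proves the lemma.
\end{proof}

What remains is the classical monotonicity of Riemann's kernel \cite{Wintner,Spira}. Dividing $R'$ by its leading exponential allows us to treat the whole half-line at once.

\begin{lemma}\label{kernel-lemma}
For $x>0$ we have $R(x)>0$ and $R'(x)<0$.
\end{lemma}

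\begin{proof}
Write $t=\pi e^x$. If $q$ is a polynomial and $s=n^2t$, then
\[\frac{\mathrm d}{\mathrm dx}\left(e^{x/4}\,q(s)\,e^{-s}\right)
=e^{x/4}\left(s\,q'(s)+\left(\tfrac14-s\right)q(s)\right)e^{-s}.\]
Starting from $q=1$, this rule produces $\frac14-s$ and then $s^2-\frac32s+\frac1{16}$. Hence
\[R(x)=e^{x/4}\sum_{n=1}^\infty n^2t\left(2n^2t-3\right)e^{-n^2t},\]
and all the terms are positive for $t\geqslant\pi$. Applying the rule to $q(s)=2s^2-3s$ gives
\[R'(x)=-\frac t4\,e^{x/4-t}\,H(t),\qquad
H(t)=\sum_{n=1}^\infty n^2\,p(n^2t)\,e^{-(n^2-1)t},\]
where $p(s)=8s^2-30s+15$. Since $R'(0)=0$, we have $H(\pi)=0$. It is therefore enough to show that
\[H'(t)=\sum_{n=1}^\infty n^2\left(n^2\,p'(n^2t)-(n^2-1)\,p(n^2t)\right)e^{-(n^2-1)t}\]
is positive for $t\geqslant3$.

For $s\geqslant3$ we have $p'(s)\geqslant18$ and $p(s)<8s^2$, and for $n\geqslant2$ the function $t^2e^{-(n^2-1)t}$ is decreasing in $\left[3,\infty\right[$. Thus, for $t\geqslant3$,
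\[H'(t)\geqslant18-8\sum_{n=2}^\infty n^8\,t^2\,e^{-(n^2-1)t}
\geqslant18-72\sum_{n=2}^\infty n^8\,e^{-3(n^2-1)}.\]
The inequalities $n\leqslant2^{n-1}$, $n^2-1\geqslant3(n-1)$ and $e^3>16$ bound the general term of the last sum by $2^{8(n-1)}\,16^{-3(n-1)}=16^{-(n-1)}$. So $H'(t)\geqslant18-72/15>0$.
\end{proof}

\begin{remark}
The positivity of $f''$, which is the convexity theorem of Faulhuber and Steinerberger \cite{FS}, was not assumed above. It came out of the proof together with the monotonicity.
\end{remark}

\section{A lemma on $\eta$}\label{s-eta}

This lemma is needed only in Section \ref{s-poly}. Its proof is the termwise argument of \cite[Theorem 16]{EV}, which we include for completeness.

\begin{lemma}\label{eta-lemma}
If $\varphi(x)=\log\eta(e^x)$, then $\varphi''$ is even and strictly concave in $\mathbb R$.
\end{lemma}

\begin{proof}
By \eqref{eta} we have $\varphi(-x)=\varphi(x)+x/2$. So $\varphi''$ and $\varphi''''$ are even, and it suffices to show that $\varphi''''(x)<0$ for $x\geqslant0$. The logarithm of the product in \eqref{eta} expands as
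\[\varphi(x)=-\frac{\pi e^x}{12}-\sum_{m=1}^\infty\sum_{n=1}^\infty\frac1m\,e^{-2\pi mne^x}.\]
With $s=2\pi mne^x$, the fourth derivative of $e^{-s}$ with respect to $x$ is
\[\left(s^3(s-6)+s\,(7s-1)\right)e^{-s},\]
which is positive because $s\geqslant2\pi>6$. Hence every term of $\varphi''''(x)$ is negative.
\end{proof}

\end{document}
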